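# The exact joints theorem in three dimensions, and stability in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field of characteristic zero, we determine the maximum number of joints of $L$ lines in three-space for every sufficiently large $L$. If $L=\binom M2+b$ with $0\le b<M$, the maximum is $\binom M3+\binom b2$. The corresponding Kruskal–Katona formula fails for $L=18$, and it fails infinitely often in each dimension $d\ge4$. We also prove, in every dimension, that a configuration with asymptotically the maximum number of joints is close to a hyperplane arrangement. In characteristic zero, this answers a question and proves a conjecture of Chao and Yu.

## 1. Introduction

A *joint* of a set of lines in $\mathbb F^d$ is a point lying on $d$ of the lines with linearly independent directions. Let $J_d(L)$ be the maximum number of joints of $L$ lines. **Throughout, $\mathbb F$ has characteristic zero.**

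### Previous results

Guth and Katz [GK1] proved $J_3(L)=O(L^{3/2})$. Kaplan–Sharir–Shustin [KSS] and Quilodrán [Q] extended this to all dimensions, and Yu and Zhao [YZ] found the leading constant. The best bound known to us, valid over every field, is due to Chao and Yu [CY, Theorem 1.2]:
$$L=\binom{x}{d-1},\quad x\ge d\ \text{ real}\quad\Longrightarrow\quad J_d(L)\le\binom xd. \tag{1}$$
They also showed that equality holds only when $x$ is an integer and the configuration comes from $x$ hyperplanes in general position [CY, Theorem 1.3].

Taking some of the lines of such an arrangement gives $J_d(L)\ge K_d(L)$. Here $K_d$ is the Kruskal–Katona function, defined by $K_2(L)=\binom L2$ and
$$K_d\left(\binom M{d-1}+b\right)=\binom Md+K_{d-1}(b),\qquad 0\le b<\binom M{d-2}.$$

Chao and Yu asked whether $J_d(L)=K_d(L)$ for all large $L$ [CY, Question 7.4]. They also conjectured a stability version of their structure theorem [CY, Conjecture 4.8]. For set systems, related stability and exact results are due to Keevash [Ke] and Fitch [Fi].

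### New results

**Theorem 1 (exact bound).** For all sufficiently large integers $M$ and all $0\le b<M$,
$$J_3\left(\binom M2+b\right)=\binom M3+\binom b2 .$$

For large $M$ this is stronger than (1) whenever $b\neq0$. If $b\sim\theta M$, the improvement is $(\theta(1-\theta)+o(1))L$.

**Theorem 2 (stability).** Fix $d\ge3$ and let $M\to\infty$. Suppose that $(1+o(1))M^{d-1}/(d-1)!$ lines in $\mathbb F^d$ have $(1+o(1))M^d/d!$ joints. Then there is a set $\mathcal H$ of $(1+o(1))M$ hyperplanes such that:

* Almost every line lies in exactly $d-1$ members of $\mathcal H$.
* Almost every joint lies on exactly $d$ members of $\mathcal H$. These are independent, and the lines of the configuration through the joint are precisely their $(d-1)$-fold intersections.

"Almost every" means all but an $o(1)$ fraction. Two of these joints on a common line share all $d-1$ hyperplanes through that line, which is the conclusion of [CY, Conjecture 4.8].

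**Theorem 3.** We have $J_3(18)\ge24>23=K_3(18)$. For every $d\ge4$, there are infinitely many $L$ with $J_d(L)>K_d(L)$.

Thus the answer to the question of Chao and Yu is yes for $d=3$ and no for $d\ge4$. We do not treat positive characteristic, compute the threshold in Theorem 1, or determine $J_d$ for $d\ge4$.

### Tools

A finite configuration is defined over a finitely generated field, which embeds in $\mathbb C$. We therefore prove Theorems 1 and 2 over $\mathbb C$, passing freely between affine and projective space.

For each joint $p$, fix a *frame* $\ell_{p,1},\dots,\ell_{p,d}$ of independent lines through it. Let $k_\ell$ be the number of frames containing $\ell$. Besides (1), we use the following results.

**(A)** [CY, Corollary 6.8] If there are $J$ joints, then
$$\frac1J\sum_p\Big(\prod_i k_{\ell_{p,i}}\Big)^{1/(d-1)}\le(d!J)^{1/(d-1)}.$$

**(B)** ([GK2], in the form [Ko, Theorem 6]) Suppose that, among $m$ lines in $\mathbb C^3$, at most $B$ lie in any plane and at most $2B$ lie in any quadric. Then they have $O(m^{3/2}+Bm)$ intersection points.

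**(C)** (Bézout; see [Fu, §§8.4, 12.3, 12.4]) Let $Z$ be an effective cycle of positive dimension, and let $g$ be a polynomial vanishing on no component of $Z$. Then $\deg(Z\cdot g)\le\deg Z\deg g$ and $\operatorname{mult}_p(Z\cdot g)\ge\operatorname{mult}_pZ\cdot\operatorname{mult}_pg$. Also, the degrees of the irreducible components of an intersection of hypersurfaces sum to at most the product of the degrees of the hypersurfaces.

## 2. A hypersurface through the joints

In Sections 2 and 3 we consider a sequence of configurations as in Theorem 2, with $L$ lines and $J$ joints.

**Lemma 4.** $\sum_\ell|k_\ell-M|=o(M^d)$. Hence, for almost every joint, all frame lines have $k_\ell=(1+o(1))M$.

*Proof.* By (A) and Jensen's inequality, $J^{-1}\sum_\ell k_\ell\log k_\ell\le\log(d!J)$. So the probability distribution $\pi_\ell=k_\ell/(dJ)$ satisfies
$$\sum_\ell\pi_\ell\log(L\pi_\ell)\le\log\frac{L(d!J)^{1/d}}{dJ}=o(1).$$
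Pinsker's inequality gives $\sum_\ell|\pi_\ell-1/L|=o(1)$. ∎

For a nonzero polynomial $f$, let $m_Z=m_Z(f)$ be its multiplicity at a general point of an irreducible variety $Z$. Some derivative of order $m_\ell$ is nonzero on the line $\ell$. Counting its zeros gives
$$\sum_{p\in\ell}(m_p-m_\ell)\le\deg f. \tag{2}$$

At a joint $p$, use coordinates whose axes are the frame lines. Every monomial $x^\alpha$ of $f$ has $|\alpha|-\alpha_i\ge m_{\ell_{p,i}}$. Hence every monomial of the *initial form* of $f$, its lowest homogeneous part, satisfies
$$\alpha_i\le m_p-m_{\ell_{p,i}}. \tag{3}$$
Summing over $i$ and $p$ and using (2), we obtain
$$\sum_pm_p\le L\deg f. \tag{4}$$

The next lemma is a truncated form of the parameter count in [YZ, CY].

**Lemma 5.** There are $\nu>0$, a nonzero polynomial $f$ of degree at most $M\nu$, and a set $\mathcal G$ of almost all joints with the following property. At each $p\in\mathcal G$, the initial form of $f$ is $(x_1\cdots x_d)^ah_p$, where $a=(1+o(1))\nu$ and $\deg h_p=o(\nu)$.

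*Proof.* Let $V_j$ be the space of polynomials of degree at most $M\nu$ with multiplicity at least $j$ at every joint. By (2) and (3), the degree-$j$ part at $p$ of an element of $V_j$ involves only monomials with $\alpha_i\le M\nu/k_{\ell_{p,i}}$. Passing from $V_j$ to $V_{j+1}$ costs at most one linear condition for each such monomial at each joint.

Fix $\delta\in(0,1)$. By Lemma 4,
$$\limsup_{\nu\to\infty}\frac{\operatorname{codim}V_{\lceil(d-\delta)\nu\rceil}}{\nu^d}\le\sum_p\operatorname{vol}\Big\{y\ge0:\ \sum_i y_i\le d-\delta,\ y_i\le \frac M{k_{\ell_{p,i}}}\Big\}=\Big(1-\frac{\delta^d}{d!}+o(1)\Big)\frac{M^d}{d!}.$$
On the other hand, $\dim V_0\sim M^d\nu^d/d!$. Let $\delta\to0$ slowly and take $\nu$ large. We get a nonzero $f$ with $m_p\ge(d-o(1))\nu$ at every joint.

By (4), $m_p=(d+o(1))\nu$ at almost every joint. By (2), $m_\ell\ge(d-1-o(1))\nu$ whenever $k_\ell=(1+o(1))M$. At almost every joint, (3) now shows that all exponents in the initial form are at most $(1+o(1))\nu$. They sum to $m_p$, so they all equal $(1+o(1))\nu$. ∎

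Call the joints in $\mathcal G$ *good*. We will repeatedly remove $o(J)$ joints from $\mathcal G$. For a cycle $Z$ with nonnegative real coefficients, put
$$\mu(Z)=\sum_{p\in\mathcal G}\operatorname{mult}_pZ.$$
We bound $\mu$ by cutting with derivatives of $f$, a device familiar from zero estimates in Diophantine approximation.

**Lemma 6.** Let $Z$ have pure codimension $j$, where $1\le j\le d$. Then, uniformly in $Z$,
$$\mu(Z)\le(1+o(1))\deg Z\,\frac{M^{d-j}}{(d-j)!}.$$
If $Z$ is irreducible and contains a good joint, then $m_Z(f)\le(j+o(1))\nu$.

*Proof.* We may assume that $Z$ is irreducible and contains a good joint $p$. The case $j=d$ is clear, so let $j<d$.

The tangent cone of $Z$ at $p$ has dimension $d-j$, so it contains a point $y$ with at most $j$ zero coordinates. Some derivative of the initial form of $f$, of order at most $ja+\deg h_p$, is nonzero at $y$. It is the initial form of the corresponding derivative $g$ of $f$. Hence $g$ does not vanish on $Z$, which proves the second assertion.

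We have $\deg g\le M\nu$, and $g$ has multiplicity at least $(d-j-o(1))\nu$ at every good joint. The first assertion follows from (C) by downward induction on $j$, applied to $Z\cdot g$. ∎

**Lemma 7.** There is a reduced hypersurface $X=\{F=0\}$ of degree $N=(1+o(1))M$ with the following property. Near almost every joint, $X$ is a union of $d$ smooth transversal analytic *sheets*, and the $i$-th sheet contains every frame line except the $i$-th.

*Proof.* **Step 1: finding $F$.** Let $f_i$ be the irreducible factors of $f$ that vanish at some good joint, and let $w_i\nu$ be their exponents. Then $\sum_i w_i\deg f_i\le M$, and $w_i\le1+o(1)$ by Lemma 6. At each good joint, $\sum_iw_im_p(f_i)=d+o(1)$.

Choose a nonzero first derivative $f_i'$ of each $f_i$, and form the codimension-two cycle
$$Z=\sum_{i\ne k}w_iw_k[f_i\cdot f_k]+\sum_iw_i^2[f_i\cdot f_i'].$$
Its degree is at most $M^2$. By (C), at each good joint,
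$$\operatorname{mult}_pZ\ge\Big(\sum_iw_im_p(f_i)\Big)^2-\sum_iw_i^2m_p(f_i)=d(d-1)+\sum_iw_i|1-w_i|\,m_p(f_i)+o(1).$$
Lemma 6 says that the average of the left side is at most $d(d-1)+o(1)$. So, for some $\eta\to0$, the last sum is at most $\eta^2$ at almost every joint.

Let $F$ be the product of the $f_i$ with $|1-w_i|\le\eta$. Then $\deg F\le(1+o(1))M$, and $m_p(F)=d$ at almost every joint. By (4), $N=(1+o(1))M$. By (2) and Lemma 4, the frame lines of almost every joint have $m_\ell(F)\ge d-1$. We shrink $\mathcal G$ accordingly. By (3), the initial form of $F$ at each good joint is a nonzero multiple of $x_1\cdots x_d$.

**Step 2: the singular locus.** Let $W$ be a codimension-two component of $\operatorname{Sing}X$ through a good joint. Its tangent cone lies in the singular locus of $\{x_1\cdots x_d=0\}$, so it contains, say, $\{x_1=x_2=0\}$. The Hessian minor $F_{11}F_{22}-F_{12}^2$ has initial form proportional to $(x_3\cdots x_d)^2$, so it does not vanish on $W$. Thus, near a general point of $W$, the hypersurface $X$ consists of two smooth transversal sheets.

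**Step 3: the polar variety.** From now on use general global linear coordinates. Write $[F\cdot\partial_dF]=Z'+R$, where $R$ collects the components not contained in $\operatorname{Sing}X$. By (C),
$$\mu(Z')+\mu(R)\ge d(d-1)|\mathcal G|=(1-o(1))\frac{M^d}{(d-2)!}.$$

A general first derivative of $F$ vanishes on no component of $R$ and has multiplicity at least $d-1$ at good joints. Applying Lemma 6 to its intersection with $R$ gives
$$\mu(R)\le\Big(\frac{d-2}{d-1}+o(1)\Big)\deg R\,\frac{M^{d-2}}{(d-2)!}.$$
Now apply Lemma 6 to $Z'$ and use $\deg Z'+\deg R\le N^2$. It follows that $\deg R=o(M^2)$, and hence $\mu(R)=o(M^d)$. We remove the joints on $R$ from $\mathcal G$.

**Step 4: the sheets.** Near a good joint, $X$ is defined by a Weierstrass polynomial of degree $d$ in $x_d$, over a ball $U\subset\mathbb C^{d-1}$. By Step 3, multiple roots occur only along components $W$ as in Step 2. At a general point of such a $W$, both sheets are graphs over $U$.

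So, outside an analytic subset of $U$ of codimension at least two, the roots are locally $d$ distinct holomorphic functions. The complement of that subset is simply connected. Hence the roots are single-valued, and they extend holomorphically to $U$.

This gives $d$ smooth sheets. By Step 1 their tangent hyperplanes are the coordinate hyperplanes of the frame. The $i$-th frame line is transversal to the $i$-th sheet and has $m_\ell(F)\ge d-1$, so it lies in all the other sheets. ∎

## 3. Proof of Theorem 2

Let $X'$ be any union of components of $X$. Applying Lemma 6 to $X'$ and to the union of the other components gives
$$\mu(X')=\deg X'\,\frac{M^{d-1}}{(d-1)!}+o(M^d). \tag{5}$$

The next lemma plays the role of the flecnode argument in [GK2].

**Lemma 8.** The components of $X$ of degree greater than $d!$ have total degree $o(M)$.

*Proof.* A *flag* is a good joint together with a sheet through it. Each such sheet is a graph $x_d=\phi(x')$, where $x'\in\mathbb C^{d-1}$.

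Fix a polynomial $P$ in finitely many derivatives of $\phi$, independent of $M$. We claim that, for almost every flag, $P$ vanishes at the flag if and only if it vanishes identically on the component containing the sheet.

By implicit differentiation, $P=G/(\partial_dF)^k$ on $X$, where $k$ is a constant and $\deg G\le kN$. Let $X'$ be the union of the components on which $G\not\equiv0$. Let $B$ be the number of flags in $X'$ at which $P$ vanishes. On each sheet, $\partial_dF$ vanishes to order $d-1$ at the joint. Therefore
$$k(d-1)\mu(X')+B\le\mu(X'\cdot G)\le(1+o(1))\,k\deg X'\,\frac{M^{d-1}}{(d-2)!}.$$
By (5), $B=o(M^d)$. This proves the claim.

Put $n=d!$ and $r=\binom{n+d}d$. Consider the following condition at a point of a sheet:

> There are linearly independent $v_1,\dots,v_{d-1}\in\mathbb C^{d-1}$ with $\partial_{v_i}^j\phi=0$ for all $i$ and all $2\le j\le r$.

The frame lines show that it holds at every flag. By Chevalley's theorem, it is a Boolean combination of finitely many fixed polynomial equations in the derivatives of $\phi$. By the claim, for almost every flag, it holds at a general point of the corresponding component $Y$. By (5), it suffices to show that every such $Y$ has degree at most $n$.

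Suppose that $\deg Y>n$. On a small open piece of $Y$ we may choose the $v_i$ holomorphically. Let $V$ be the space of functions $g(x',\phi(x'))$ with $\deg g\le n$. It has dimension $r$.

Consider the generic rank of the map sending an element of $V$ to its $j$-jet at a point. If this rank is the same for $j$ and $j+1$, then differentiation shows that it stays the same thereafter. So it increases strictly until it reaches $r$. Hence, at a general point $y$, every nonzero element of $V$ vanishes to order less than $r$.

Fix $i$. Use local coordinates $x'=u+\tau v_i(u)$, where $u$ runs over a hyperplane through $y$ transversal to $v_i(y)$. Modulo $\tau^{r+1}$, the function $\phi$ is affine in $\tau$, so every element of $V$ has degree at most $n$ in $\tau$. Its initial form at $y$ is therefore annihilated by $\partial_{v_i(y)}^{n+1}$.

This holds for every $i$. The initial forms span a space of dimension $r$, so $r\le(n+1)^{d-1}$. But $r>(n+1)^d/d!>(n+1)^{d-1}$, a contradiction. ∎

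Call $d$ hypersurfaces in $\mathbb P^d$ *perfect* if they meet transversally and every $d-1$ of them intersect in a finite union of lines.

**Lemma 9.** Fix $d\ge3$ and $e\ge2$. There is a bound on the size of a family of irreducible hypersurfaces of degree $e$ in which every $d$ members are perfect and no $d+1$ members have a common point.

*Proof.* Suppose not. The conditions are first-order, so the compactness theorem gives an infinite such family over a countable field of characteristic zero, and hence over $\mathbb C$.

Take a positive-dimensional irreducible component of the Zariski closure of this family. Tuples of distinct members of the family are dense in the powers of this component, so the two conditions hold for general tuples. Now pass to an irreducible curve through $d+1$ general points of the component.

We obtain a smooth irreducible curve $B$ and forms $F_t$ depending regularly on $t\in B$, with zero sets $X_t$. General $d$-tuples of the $X_t$ are perfect and consist of irreducible hypersurfaces of degree $e$. No point lies on every $X_t$, so each point lies on only finitely many.

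On a small polydisc of perfect tuples $s=(s_1,\dots,s_d)$, choose a holomorphic intersection point $x(s)\in\bigcap_iX_{s_i}$. The map $x$ has finite fibres, so after shrinking it is biholomorphic onto its image. Its coordinate curves lie on lines.

Choose $s$ with coordinates algebraically independent over a countable field of definition of the family. Let $\ell=\ell(s_1,\dots,s_{d-1})$ be the line traced by varying $s_d$. Let $\hat\ell\subset\mathbb C^{d+1}$ be the corresponding two-dimensional subspace. For $i,j<d$ put
$$A_i=\frac{\partial\ell}{\partial s_i}\in\operatorname{Hom}(\hat\ell,\mathbb C^{d+1}/\hat\ell),\qquad F_j=F_{s_j},\qquad \dot F_j=\frac{\partial F_t}{\partial t}\Big|_{t=s_j}.$$
Differentiating $F_j|_{\hat\ell}=0$ gives
$$dF_j(y)\big(A_i(y)\big)=-\delta_{ij}\dot F_j(y)\qquad(y\in\hat\ell). \tag{6}$$
At $y=x(s)$ the vectors $A_i(y)$ form a basis and $dF_j(y)\neq0$. So $\dot F_j|_\ell\not\equiv0$.

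*Claim. If $A_i$ has rank two and $j\ne i$, then $\dot F_i$ and $\dot F_j$ have no common zero on $\ell$.*

Let $Y$ be the component through $x(s)$ of $\bigcap_{k\ne i,d}X_{s_k}$. The $s_i$-lines and $s_d$-lines rule this surface doubly, so it is a plane or a smooth quadric. It is not a plane, since $A_i$ has rank two. Write $Y=\mathbb P^1\times\mathbb P^1$ with coordinates $(u,v)$ and $\ell=\{u=u_0\}$.

For general $t$, the set $X_t\cap Y$ is a union of lines, so $F_t|_Y=g_t(u)h_t(v)$. Being such a product is a closed condition, and $F_j|_Y=0$. Hence
$$\dot F_j|_Y=\lim_{t\to s_j}\frac{F_t|_Y}{t-s_j}=g(u)h(v).$$
The zeros of $\dot F_j$ on $\ell$ are the roots of $h$. Similarly, $\dot F_i|_\ell=\lim_{t\to s_i}F_t|_\ell/(t-s_i)$ is proportional to $h_{s_i}$.

For a root $v_0$ of $h$, only finitely many $X_t$ contain the line $\{v=v_0\}$. These values of $t$ are algebraic over the parameters $s_k$ with $k\ne i$, so $s_i$ is not among them. This proves the claim.

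If $A_i$ has rank one, let $T_i$ be a constant vector spanning its image. Otherwise let $T_i(y)=A_i(y)$, which is nonzero for $y\ne0$. The binary form $\det(T_1,\dots,T_{d-1})$ is nonzero. Its degree is the number of indices $i$ for which $A_i$ has rank two.

Suppose this number is positive. Then there is a nontrivial relation $\sum_k c_kT_k(y)=0$ at some $y\neq0$. The constant vectors are independent, so $c_i\ne0$ for some index $i$ of rank two. As $T_i(y)\neq0$, also $c_j\ne0$ for some $j\ne i$. Applying $dF_i(y)$ and $dF_j(y)$ to the relation and using (6) gives $\dot F_i(y)=\dot F_j(y)=0$. This contradicts the claim.

So every $T_i$ is constant. By (6), the tangent hyperplane of $X_{s_j}$ is spanned by $\hat\ell$ and the $T_i$ with $i\ne j$, so it is constant along $\ell$. By symmetry and continuity, the tangent hyperplane of $X_{s_j}$ at $x(s)$ is independent of every $s_k$ with $k\ne j$. Thus $X_{s_j}$ contains a hyperplane, a contradiction. ∎

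*Proof of Theorem 2.* Let $\mathcal Y$ be the set of components of $X$ of degree at most $d!$. By Lemma 8 and (5), almost every joint has all its sheets in members of $\mathcal Y$.

A hypersurface of bounded degree has boundedly many isolated points of multiplicity $d$. So only $O(M^{d-1})$ of these joints have two sheets in the same component.

A $d$-subset of $\mathcal Y$ with degrees $e_1,\dots,e_d$ has at most $\prod_i e_i$ good joints in common. The sum of these products is at most $N^d/d!=(1+o(1))J$. Hence almost every $d$-subset has exactly $\prod_i e_i$ good joints in common.

By (C), such a subset has no other common point. Every component of a $(d-1)$-fold intersection meets the remaining hypersurface, so it passes through one of these joints and is a frame line. Thus the subset is perfect. No other component of $X$ passes through its common points.

Suppose a positive proportion of $\mathcal Y$ had some degree $e\ge2$. Random subfamilies of any fixed size would then satisfy the conditions of Lemma 9, which is impossible. So the set $\mathcal H$ of hyperplane components has size $(1+o(1))M$, and almost every joint has all its sheets in $\mathcal H$.

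By Lemma 4, almost every line belongs to the frame of such a joint. Each of the other $o(L)$ lines contains at most $|\mathcal H|$ such joints. Discarding these $o(J)$ joints completes the proof. ∎

## 4. Lines on planes and quadrics

In Sections 4 and 5 we work in $\mathbb P^3$. A *surface* $Y$ means a plane or a smooth quadric, and $e_Y$ is its degree. Two distinct surfaces share at most four lines. The lines of a surface through one point are coplanar.

Let $\mathcal S$ be a nonempty set of surfaces of total degree $N$, of which $q$ are quadrics. Let $\mathcal A$ be a set of $\binom N2-s$ lines, each lying in at least two members of $\mathcal S$. We use the following terms.

* A line of $\mathcal A$ is *simple* if it lies in exactly two members, and *multiple* otherwise. Let $u$ be the number of multiple lines.
* An irreducible component of some $Y\cap Y'$ is a *defect curve* if it is not a simple line. It is *absent* if it is not a line of $\mathcal A$. Let $z$ be the total degree of the absent curves.
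* Let $s_{YY'}$ be $e_Ye_{Y'}$ minus the number of simple lines in $Y\cap Y'$, and let $\sigma_Y=\sum_{Y'\ne Y}s_{YY'}$. The defect curves on $Y$ have total degree at most $\sigma_Y$.

Summed over unordered pairs, $\sum e_Ye_{Y'}=\binom N2-q$. Each multiple line contributes at least $3$ to $\sum s_{YY'}$. Therefore
$$z+q\le s,\qquad 3u\le\sum s_{YY'}=s+u-q,\qquad\sum_Y\sigma_Y\le3s. \tag{7}$$

**Lemma 10.** The number of joints of $\mathcal A$ is at most
$$\Phi(N,s):=\binom N3-s(N-2)+\binom s2=\binom{N-1}3+\frac{(N-1-s)(N-2-s)}2.$$

*Proof.* We induct on $|\mathcal S|$. Join $Y$ and $Y'$ by an edge if $s_{YY'}>0$.

Suppose first that this graph is connected. Let $c(\ell)$ be the number of members containing $\ell$. Then
$$s-q=\sum_{\{Y,Y'\}}\big(e_Ye_{Y'}-\#\{\ell\in\mathcal A:\ell\subset Y\cap Y'\}\big)+\sum_{\ell\in\mathcal A}\Big(\binom{c(\ell)}2-1\Big).$$
Each edge either contributes to the first sum or lies in the clique of surfaces through a multiple line. A spanning tree uses at most $c-1\le\binom c2-1$ edges of a clique of size $c\ge3$. So $s\ge q+|\mathcal S|-1=N-1$. Thus $|\mathcal A|\le\binom{N-1}2$, and (1) gives at most $\binom{N-1}3\le\Phi(N,s)$ joints.

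Otherwise, split $\mathcal S=\mathcal S'\sqcup\mathcal S''$ with no edges between the parts. Then $\mathcal A$ consists of $N'N''$ simple *cross lines* and of sets $\mathcal A'$, $\mathcal A''$ of lines lying only in members of $\mathcal S'$, $\mathcal S''$ respectively. We have $s=s'+s''$.

At most $\Phi(N',s')+\Phi(N'',s'')$ joints lie on members of only one part. Among the other joints, at most $N''|\mathcal A'|+N'|\mathcal A''|$ lie on a line of $\mathcal A'\cup\mathcal A''$.

A remaining joint lies only on cross lines. These are not all in one surface, so the joint lies on two members of each part. It therefore lies on an absent curve of each part. The absent curves of the two parts have no common component, so there are at most $s's''$ such joints. The three bounds sum to $\Phi(N,s)$. ∎

**Lemma 11.** If $\sigma_Y\le\omega N$ for all $Y$, then the number of joints of $\mathcal A$ is at most
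$$\binom N3-\frac34sN+O(\omega sN+s+qN).$$

*Proof.* Discard the points lying on two distinct defect curves of one surface. Also discard the points lying on both a defect curve and a simple line of the same intersection $Y\cap Y'$. This removes $O(\sum_Y\sigma_Y^2+s)=O(\omega sN+s)$ points.

At a remaining joint $p$, call two surfaces through $p$ equivalent if they are equal or share a defect curve through $p$. This is an equivalence relation. Inequivalent surfaces meet near $p$ only in simple lines, and equivalent surfaces share no simple line through $p$. So $p$ is an isolated intersection point of every triple of surfaces through $p$ that is not contained in one class.

The lines through $p$ do not all lie in one surface. Hence there are at least two classes, and the class sizes are neither $(1,1)$ nor $(1,2)$. Let $T$, $T'$, $T''$ count the joints with class sizes $(1,1,1)$, $(1,3)$, and anything else. Such joints are isolated points of $1$, $3$, and at least $4$ triple intersections respectively. By (C),
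$$T+3T'+4T''\le\binom N3.$$

A joint counted by $T'$ lies on a multiple line and on a surface not containing that line. So $T'\le uN$.

A triple $Y_1,Y_2,Y_3$ contributes at most $e_1e_2e_3-\max(s_{12}e_3,s_{13}e_2,s_{23}e_1)$ to $T$. For nonnegative integers, $\max(a,b,c)\ge a+b+c-ab-bc-ca$. With (7), this gives
$$T\le\binom N3-(N-4)(s+u-q)+O\Big(\sum_Y\sigma_Y^2\Big).$$
Now use $4(T+T'+T'')=3T+T'+(T+3T'+4T'')$. ∎

Call a point *ordinary* if it lies on an absent curve and on at least three members of $\mathcal S$.

**Lemma 12.** Let $\ell$ be a line lying in at most one member of $\mathcal S$. Let $p$ be a joint of $\mathcal A\cup\{\ell\}$ that is not a joint of $\mathcal A$.

(a) If $\ell\subset Y\in\mathcal S$, then $p$ lies on a defect curve of $Y$.

(b) If $p$ is not ordinary, then $p$ lies on a quadric $Q\in\mathcal S$ whose two lines through $p$ belong to $\mathcal A$. Moreover, either $T_pQ\in\mathcal S$, or each of these two lines lies on another quadric of $\mathcal S$.

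*Proof.* (a) Some $\lambda\in\mathcal A$ through $p$ is not contained in $T_pY$. It lies in two members $Y',Y''\ne Y$. If $p$ were on no defect curve of $Y$, then $Y\cap Y'$ and $Y\cap Y''$ would contain distinct simple lines through $p$. Together with $\lambda$ they would make $p$ a joint of $\mathcal A$.

(b) The lines of $\mathcal A$ through $p$ span a plane $\Pi$. If only two members pass through $p$, both contain all these lines, and the conclusion follows.

Otherwise $p$ is on no absent curve, so any two members through $p$ share a line of $\mathcal A$ through $p$. In particular, a member containing only one such line shares it with every member through $p$.

It follows that at least two members contain two such lines each. Indeed, either all members through $p$ do, or some line lies in all of them. In the latter case, take two members containing a second line.

These two members have tangent plane $\Pi$ at $p$, so one of them is a quadric $Q$. Suppose that $\Pi\notin\mathcal S$. Then the other is a quadric $Q'$. Each line of $Q$ through $p$ lies in a second member. If that member is a plane, it differs from $\Pi$ and so contains only one line of $\mathcal A$ through $p$. That line then lies in $Q'$. ∎

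## 5. Proof of Theorem 1

Write $K=K_3$, and put $\psi(y)=\frac12\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part. The function $\psi$ is even and at most $1/8$. For an integer $N$ and $y=o(N)$, the definition of $K$ gives
$$K\Big(\binom N2+yN\Big)=\binom N3+N^2\Big(\frac y2-\psi(y)\Big)+O\big(N(1+y^2)\big). \tag{8}$$

For $x,y\in[0,1]$ we have $\psi(x)+\psi(y)-\psi(x+y)=\min\big(xy,(1-x)(1-y)\big)$. So $\psi$ is subadditive. We also need the following strict form.

> $(\ast)$ Suppose that $\delta_j\ge\psi(\theta_j)$ for all $j$, and that two of the $\delta_j$ are at least $\eta\in(0,\frac12]$. Then $\sum_j\delta_j\ge\psi(\sum_j\theta_j)+\eta^2$.

Indeed, either one of those two indices has $\psi(\theta_j)\le\eta/2$, or both $\theta_j$ are at distance at least $\eta$ from $\mathbb Z$.

### Step 1. Choosing counterexamples

Let $E(L)=J_3(L)-K(L)\ge0$, and suppose that $E(L)>0$ infinitely often. Then there are infinitely many $L$ with
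$$E(L)>E(L-1),\qquad E(L)\ge E(L')\quad\text{for } L/2\le L'\le L.$$
If $E$ is unbounded, take its strict record values. If $E$ is bounded, take the places where it rises to its limit superior. There are infinitely many such places, since $E$ vanishes at triangular numbers by (1).

Take extremal configurations for these $L=\binom M2+b$, where $1\le b<M$. They have two properties.

**(R1)** *Deleting any line destroys at least $b$ joints.* This holds because $K(L)-K(L-1)=b-1$.

**(R2)** *A surface of degree $e$ contains at most $(e+o(1))M$ of the lines.* To see this, note that every joint on the surface lies on a line not contained in it. So the surface contains at most $eL\sim eM^2/2$ joints. For fixed $\eta\in(0,1)$, deleting $k=\lceil(e+\eta)M\rceil$ lines destroys at least $K(L)-K(L-k)$ joints. By (8) and subadditivity, this is at least $(e+\eta^2-o(1))M^2/2$.

### Step 2. The family $\mathcal S$

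Let $\mathcal H$ be given by Theorem 2. Almost every triple from $\mathcal H$ meets in a point lying on no other member. So only $o(M)$ members pass through any one point.

For any surface $Y$, define $w(Y)\le1+o(1)$ by letting $w(Y)e_YM$ be the number of lines of the configuration in $Y$ that lie in exactly one plane of $\mathcal H\setminus\{Y\}$. For a small fixed $\varepsilon>0$, put
$$\mathcal S=\{Y:w(Y)\ge1-\varepsilon\}.$$

All but $o(M)$ planes of $\mathcal H$ belong to $\mathcal S$. Only $o(M^2)$ lines lie in exactly one plane of $\mathcal H$, and any $k$ members of $\mathcal S\setminus\mathcal H$ contain at least $kM/2-2k^2$ of them. So $|\mathcal S\triangle\mathcal H|=o(M)$. In particular, $N\sim M$ and $q=o(N)$.

Call a line of the configuration *old* if it lies in at least two members of $\mathcal S$. Otherwise call it *new*, of *type* $0$ or $1$ according to the number of members containing it. We apply Section 4 with $\mathcal A$ the set of old lines. Let $t$ be the number of new lines. Then
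$$L=\binom N2-s+t,\qquad s,t=o(N^2).$$

Replacing $\mathcal H$ by $\mathcal S$ affects only $o(N)$ lines on any given surface. Hence:

* Each $Y\in\mathcal S$ has $\sigma_Y=(1-w(Y)+o(1))e_YN$. By (R2), it contains at most $\sigma_Y+o(N)$ new lines.
* Each $Y\notin\mathcal S$ contains $(w(Y)+o(1))e_YN$ lines of type $1$.

Put $x=s/N$, $\tau=t/N$, and $\omega=\max_{Y\in\mathcal S}\sigma_Y/N\le2\varepsilon+o(1)$.

### Step 3. Counting the new joints

A joint is *new* if it is not a joint of the old lines. A new joint is *single* if it lies on exactly one new line. For a line $\ell$ of type $0$, let $\beta_\ell$ be the number of ordinary single joints on it. For type $1$, put $\beta_\ell=0$. Lemma 12 gives the following.

**(S)** *A line of type $1$ in $Y\in\mathcal S$ has at most $\sigma_Y$ single joints. A line of type $0$ has at most $\beta_\ell+2q$ single joints, and $\beta_\ell\le\min(z,N/3)$.*

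By (7), the lines of type $1$ therefore have at most $3(\omega+o(1))sN$ single joints in total.

Let $\rho\to0$ so slowly that $\rho N\to\infty$ and $t=o(\rho^2N^2)$. A *cell* is a plane or an irreducible quadric, possibly a cone, that contains at least $\rho N$ new lines. Any $k$ cells contain at least $k\rho N-2k^2$ new lines. So there are $O(t/(\rho N))=o(N)$ cells. Assign each new line that lies in a cell to one such cell.

Call the following points *exceptional*:

* intersections of two unassigned new lines;
* points where a new line meets a cell not containing it;
* points where a new line in a cell meets another line that this cell shares with a second cell;
* vertices of cells that are cones.

There are $o(Nt)$ exceptional points. For the first kind this follows from (B), and for the others from the bound on the number of cells. If two or more new lines pass through a nonexceptional point, they are all assigned to the same smooth cell.

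Let $\alpha_\ell$ count the new joints on a new line $\ell$ that are neither single nor exceptional. Each of them lies on an old line, and hence on two members of $\mathcal S$. So $\alpha_\ell\le N$ for type $1$, and $2\alpha_\ell+3\beta_\ell\le N$ for type $0$. Put
$$g_\ell=\frac{\alpha_\ell/2+\beta_\ell}N,\qquad\gamma=\frac{1+\min(x,1/3)}4\in\Big[\frac14,\frac13\Big].$$
Then $g_\ell\le1/2$ for every new line, and $g_\ell\le\gamma$ for type $0$. The number of new joints is at most
$$N\sum_\ell g_\ell+3\omega sN+o\big(N(s+t)\big).$$

For a set $\mathcal B$ of new lines, put $\delta(\mathcal B)=N^{-1}\sum_{\ell\in\mathcal B}(\frac12-g_\ell)$. Also put
$$\Delta(x)=\max\Big(\frac x4,\frac{x(1-x)}2\Big).$$
The configuration has at least $K(L)$ joints. Bounding the joints of the old lines by Lemmas 10 and 11 and using (8), we obtain
$$\Delta(x)+\delta(\text{new lines})\le\psi(\tau-x)+C\omega x+o(1+x+\tau), \tag{9}$$
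where $C$ is an absolute constant.

### Step 4. Lower bounds for the left side of (9)

Call a cell *big* if some line assigned to it has $g_\ell>\gamma$. That line has type $1$ and $\alpha_\ell>2\gamma N\ge N/2$. So a big cell is smooth and does not belong to $\mathcal S$.

Let $Y$ be a big cell of degree $e$ with $\theta N$ assigned lines, and let $\delta$ be the value of $\delta(\cdot)$ on those lines. Then $2\gamma<\theta\le e+o(1)$. We claim that
$$\delta\ge\max\Big(\psi(\theta),\frac{1-w(Y)}{12}\Big)-o(1), \tag{10}$$
$$\delta\ge\psi(\theta)+\frac{(2-\theta)^2}{36}-o(1)\qquad\text{if } e=2\text{ and }\theta>1. \tag{11}$$

The lines of type $0$ give $\delta\ge(\theta-ew(Y))/6-o(1)$. So the second bound in (10) follows if either $\delta\ge(e-\theta)/4-o(1)$ or $\delta\ge1/12$.

If $Y$ is a plane, every assigned line has $g_\ell\le\theta/2$. Hence $\delta\ge\theta(1-\theta)/2$, which gives (10).

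If $Y$ is a quadric, let its two rulings contain $\xi N\ge\zeta N$ assigned lines. Then $\xi>2\gamma$. Lines of the first ruling have $g_\ell\le\max(\gamma,\zeta/2)$, and lines of the second have $g_\ell\le\min(\xi,1)/2$. There are three cases.

* If $\zeta\ge2\gamma$, then $\theta>1$ and $\delta\ge\theta/2-\xi\zeta\ge\theta(2-\theta)/4=\psi(\theta)+(2-\theta)^2/4+o(1)$.
* If $\zeta<2\gamma$ and $\theta\le1$, then $\delta\ge\xi/6\ge1/12$. Also $\delta\ge\psi(\theta)$, since every $g_\ell\le\theta/2$.
* If $\zeta<2\gamma$ and $\theta>1$, then $\delta\ge\xi/6+\frac12\max(1-\xi,0)^2\ge\frac{11}{72}=\frac18+\frac1{36}$.

This proves (10) and (11).

Let $aN$ be the number of new lines not assigned to big cells. Each has $g_\ell\le\min(\gamma,a/2+x)$. So their contribution to (9), together with $\Delta(x)$, is at least
$$\delta_0:=\Delta(x)+a\Big(\frac12-\min\big(\gamma,\tfrac a2+x\big)\Big)\ \ge\ \frac x4+\frac a6.$$
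We claim that
$$\delta_0\ge\psi(a-x),\quad\text{with equality only if } ax=0,\ x\le\tfrac12,\ a\le\tfrac34. \tag{12}$$

This is clear if $x>1/2$ or $a>3/4$, since then $\delta_0>1/8$. Otherwise,
$$\delta_0-\psi(a-x)\ge\min(a,x)\big(1-\max(a,x)\big)-a\min\big(\gamma-\tfrac a2,\,x\big).$$
The right side is nonnegative if $ax=0$. If $ax>0$, it is positive:

* For $a<x$, use $\gamma<1-x$.
* For $x\le a<1/2$, use $ax<x(1-a)$.
* For $a\ge1/2$, use $\gamma-a/2\le x/4$ and $a/4<1-a$.

### Step 5. Reduction to two cases

Take $\varepsilon$ small enough that $C\omega<1/100$. Big cells have $w<1-\varepsilon$. By (10), the left side of (9) is therefore at least $x/4+c\varepsilon\tau$ for an absolute $c>0$. Hence $x\le1$ for large $M$, and both $\tau$ and the number of big cells are bounded.

Index the big cells by $j\ge1$, with parameters $\theta_j$ and $\delta_j$. Put $\theta_0=a-x$. Then (9) gives
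$$\sum_{j\ge0}\delta_j\le\psi\Big(\sum_{j\ge0}\theta_j\Big)+C\omega+o(1). \tag{13}$$

We next remove the term $C\omega$. Fix $\eta>0$. Suppose that, along a subsequence, two surfaces satisfy $0.9\le w\le1-\eta$. Apply (13) with $\varepsilon$ much smaller than $\eta^2$. Both surfaces are then cells. Both are big, since otherwise $\delta_0\ge a/6\ge0.15-o(1)$, contrary to (13). But now (10), (12) and $(\ast)$ contradict (13).

So, among the surfaces with $w\ge0.9$, all but at most one have $w=1-o(1)$. Pass to a subsequence on which the least of these values of $w$ converges. We can then fix $\varepsilon$ so small that $\omega=o(1)$.

Pass to a further subsequence on which the number of big cells is constant and all the parameters converge. In the limit, (13), subadditivity and $(\ast)$ show that $\delta_j=\psi(\theta_j)$ for all $j$, and that at most one $\delta_j$ is positive.

If there is no big cell, we apply (12). If there is a big cell, then $\delta_1>0$ by (10). It is then the only big cell, and $a=x=0$ in the limit. Moreover $\theta_1$ is not an integer, and (11) excludes $1<\theta_1<2$. We are left with two cases:

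* **Case I:** $t=o(N)$ and $s\le(\frac12+o(1))N$.
* **Case II:** $s=o(N)$ and $t/N\to\theta\in(0,1)$.

### Step 6. The exact count

In both cases, direct calculation gives
$$K(L)=\Phi(N,s)+\binom t2+\min(s,t)\big(N-1-\max(s,t)\big).$$
By Lemma 10, we reach a contradiction once we prove
$$\#\{\text{new joints}\}\le\binom t2+\min(s,t)\big(N-1-\max(s,t)\big). \tag{14}$$
At most $\binom t2$ new joints are not single. By (S), (7) and $\omega=o(1)$, each new line has at most $\min(3s,\,N/3+o(N))$ single joints.

**Case I.** If $t\le s$, use $N/3+o(N)\le N-1-s$. If $t>s$, use $3st\le s(N-1-t)$. Either way (14) holds.

**Case II.** Here $N=M$ and $b=t-s$. By (R1), each new line meets the other new lines in at least $t-4s$ distinct points.

Take two intersecting new lines, spanning a plane $P$. All but $O(s+1)$ new lines meet both of them away from their common point, and so lie in $P$. A new line outside $P$ would then meet the other new lines in only $O(s+1)$ points. So all new lines lie in $P$. Also $P\notin\mathcal S$, since members of $\mathcal S$ contain only $o(N)$ new lines.

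We show that only $o(N)q$ single joints are not ordinary. Fix a quadric $Q\in\mathcal S$, and consider the single joints $p\in Q\cap P$ described by Lemma 12(b).

* Suppose $T_pQ\in\mathcal S$. These tangent planes are distinct and pass through the pole of $P$ with respect to $Q$. So there are $o(N)$ of them.
* Suppose $T_pQ\notin\mathcal S$. Since $p$ is a joint, $T_pQ\ne P$, so one of the lines of $Q$ through $p$ is not in $P$. That line determines $p$. It is one of at most $4q=o(N)$ lines that $Q$ shares with other quadrics of $\mathcal S$.

Suppose first that $2t\le N-1$. Each new line contains at most $z$ ordinary points. By (7), the number of single joints is at most $zt+o(N)q\le s(N-1-t)$. So (14) holds.

Now suppose that $2t\ge N$. Each member of $\mathcal S$ contains at most two new lines, since they lie in $P$. By (S) and (7), the lines of type $1$ have at most $6s$ single joints in total.

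Let $\alpha'_\ell\le t-1$ count all new joints on $\ell$ that are not single. Then
$$\#\{\text{new joints}\}-\binom t2\le\sum_{\ell\text{ new}}\Big(\frac{\alpha'_\ell}2+\beta_\ell-\frac{t-1}2\Big)+o(N)s.$$
A summand with $\beta_\ell=0$ is nonpositive. If $\beta_\ell\ge1$, then $\ell$ has type $0$. The new lines are coplanar, so every joint on $\ell$ lies on an old line. Hence $2\alpha'_\ell+3\beta_\ell\le N$, and the summand is at most
$$\frac{N-2t+2+\beta_\ell}4\le\frac{3s}4 .$$

If $2t>N+s+2$, every summand is nonpositive, and (14) follows. Otherwise $t=(\frac12+o(1))N$. The right side of the count is then at most $(\frac38+o(1))sN\le s(N-1-t)$, and (14) follows again.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

**Eighteen lines.** We use the classical configuration of the root system $F_4$. In $\mathbb P^3$, with $\{i,j,k,l\}=\{0,1,2,3\}$, take the six lines $x_i=x_j=0$ and the twelve lines
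$$x_i=\pm x_j,\qquad x_k=\pm x_l .$$
The following $24$ points are joints.

* The four points $e_i$. Each lies on three coordinate lines.
* The twelve points $e_i\pm e_j$. Each lies on the lines joining it to $e_i$, $e_k+e_l$ and $e_k-e_l$.
* The eight points $(1:\pm1:\pm1:\pm1)$. By symmetry under sign changes, it suffices to check $(1:1:1:1)$. It lies on the lines joining it to $e_0+e_1$, $e_0+e_2$ and $e_0+e_3$, and these four vectors are independent.

Since $18=\binom62+3$, we have $K_3(18)=\binom63+\binom32=23$.

**Raising the dimension.** Suppose that $b$ lines in a hyperplane $H\subset\mathbb P^d$ have $j>K_{d-1}(b)$ joints within $H$. Let $M\ge(d-1)j$ be large.

Choose hyperplanes $H_1,\dots,H_M$ one at a time. Require $d-1$ of them to pass through each of the $j$ joints, with each hyperplane assigned to at most one joint, and choose them generally otherwise. When we choose a hyperplane through a joint $p$, at most $d-1$ earlier hyperplanes contain $p$, counting $H$. So $H,H_1,\dots,H_M$ can be kept in general position.

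Add the $\binom M{d-1}$ lines of the arrangement $H_1,\dots,H_M$. They have $\binom Md$ joints, all outside $H$. They also supply a line transversal to $H$ through each of the $j$ original joints. Hence
$$J_d\left(\binom M{d-1}+b\right)\ge\binom Md+j>K_d\left(\binom M{d-1}+b\right).$$
Starting from $(b,j)=(18,24)$, induction on $d$ proves the theorem. ∎
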